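\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\H{\mathcal H}
\def\tH{\widetilde{\mathcal H}}
\def\T{\mathcal T}
\def\L{\mathcal L}
\def\s{\mathbf s}
\newcommand{\id}{\operatorname{id}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{que}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Smooth conjugacy of circle diffeomorphisms is turbulent and complete analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

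\maketitle

\begin{abstract}
Kunde showed that smooth conjugacy of circle diffeomorphisms has no complete numerical Borel invariant, and asked whether this relation is turbulent and whether it is complete analytic. We answer both questions affirmatively. For every Liouville number $\alpha$, conjugation is generically turbulent on the space of $C^\infty$ diffeomorphisms with rotation number $\alpha$, and countable structures do not classify these maps up to conjugacy of any regularity from H\"older to $C^\infty$. For a dense set of Liouville numbers, $C^\infty$-conjugacy on this space is complete analytic. The last statement does not hold for all Liouville numbers: for Baire-generic $\alpha$ the relation is Borel.
\end{abstract}

\section{Introduction}

A classification of dynamical systems attaches to each system an object that determines its conjugacy class. The model case is the circle. By the theorems of Poincar\'e and Denjoy, a smooth circle diffeomorphism $f$ without periodic points is determined up to topological conjugacy by its rotation number $\tau(f)$.

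Let $\H^k$ be the group of orientation-preserving $C^k$ diffeomorphisms of the circle, and let $\H^\infty_\alpha$ be the set of $f\in\H^\infty$ with $\tau(f)=\alpha$. If $\alpha$ is Diophantine, then $\H^\infty_\alpha$ is a single $C^\infty$-conjugacy class, by Herman \cite{He} and Yoccoz \cite{Y1}. For Liouville $\alpha$ the picture is different. Answering a question of Foreman \cite{Fo}, Kunde \cite{Ku} showed that no real-valued Borel function on $\H^\infty_\alpha$ is a complete invariant for conjugacy of any regularity between H\"older and $C^\infty$. This leaves room for richer invariants, such as countable groups or countable sets of reals, and it does not decide whether conjugacy is a Borel relation. Accordingly, Kunde asked whether smooth conjugacy is turbulent and whether it is complete analytic. We settle both questions. The terminology is recalled in Section \ref{subsec:DST}.

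\begin{maintheorem}\label{theo:A}
Let $\alpha$ be any Liouville number. Then the conjugation action of $\H^\infty$ on $\H^\infty_\alpha$ is generically turbulent. Moreover, let $\mathcal D\supseteq\H^\infty$ be any group of orientation-preserving H\"older homeomorphisms of the circle. Then $\mathcal D$-conjugacy is not classifiable by countable structures on $\H^\infty_\alpha$, nor on any non-meager Borel subset of it.
\end{maintheorem}

Real numbers can be coded by countable structures, so Theorem \ref{theo:A} contains Kunde's theorem. By the Herman--Yoccoz theorem, it covers every irrational $\alpha$ for which such a statement can hold.

\begin{maintheorem}\label{theo:B}
Every open arc contains a Liouville number $\alpha$ for which $C^\infty$-conjugacy is a complete analytic subset of $\H^\infty_\alpha\times\H^\infty_\alpha$. In particular, $C^\infty$-conjugacy on $\H^\infty$ is complete analytic, hence not Borel.
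\end{maintheorem}

One might expect Theorem \ref{theo:B} to hold for every Liouville number, as Theorem \ref{theo:A} does. This is false.

\begin{maintheorem}\label{theo:C}
There is a dense $G_\delta$ set of Liouville numbers $\alpha$ such that two maps in $\H^\infty_\alpha$ are $C^\infty$-conjugate if and only if they are $C^r$-conjugate for every finite $r$. For these $\alpha$, the $C^\infty$-conjugacy relation on $\H^\infty_\alpha$ is Borel, of class $F_{\sigma\delta}$.
\end{maintheorem}

Being $C^r$-conjugate for every finite $r$ is always a Borel condition (Section \ref{sec:generic}). So for $\alpha$ as in Theorem \ref{theo:B} there are maps in $\H^\infty_\alpha$ that are $C^r$-conjugate for all finite $r$ but not $C^\infty$-conjugate.

Theorem \ref{theo:B} also cannot be strengthened to universality among orbit equivalence relations. A left Cauchy sequence in $\H^\infty$ is bounded in every $C^r$ norm, together with its inverses, and therefore converges. Thus $\H^\infty$ has a complete left-invariant metric, and by a theorem of Hjorth \cite{Hj2} isomorphism of countable graphs is not Borel reducible to smooth conjugacy. By Theorem \ref{theo:A} the two relations are incomparable.

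For measure-preserving transformations, the analogues of Theorems \ref{theo:A} and \ref{theo:B} are due to Foreman and Weiss \cite{FW} and to Foreman, Rudolph and Weiss \cite{FRW}. As in \cite{FRW}, we let branches of a tree produce conjugacies. Anti-classification results for topological conjugacy were obtained by Foreman and Gorodetski \cite{FG} and Peng \cite{Pe} for diffeomorphisms in higher dimension, and in \cite{DKK} for Cantor minimal systems.

On the dynamical side we rely on the work of Yoccoz. The proof of Theorem \ref{theo:A} is a version with parameters of his theorem that linearizable maps are dense in $\H^\infty_\alpha$ \cite{Y2}. The idea of perturbing only where a closest return moves points the most comes from there; see also \cite{AK}. The proof of Theorem \ref{theo:B} uses perturbations of parabolic maps with a prescribed Mather invariant, the mechanism behind his minimal diffeomorphisms with trivial centralizer \cite{Y2}. Our addition is to control a changing lattice of approximate symmetries along such a construction, and to encode trees in it. A result on commuting diffeomorphisms with Baire-generic rotation number, related in spirit to Theorem \ref{theo:C}, is due to Benhenda \cite{Be}.

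We do not answer the following two questions.

\begin{que}
For exactly which Liouville numbers $\alpha$ is $C^\infty$-conjugacy on $\H^\infty_\alpha$ Borel?
\end{que}

\begin{que}
For which integers $r\ge1$ is $C^r$-conjugacy on $\H^\infty$ Borel?
\end{que}

\section{Preliminaries}

\subsection{Diffeomorphisms of the circle}

We work with lifts. Put $R_a(x)=x+a$, and let $\tH^k$ be the group of increasing $C^k$ diffeomorphisms of $\R$ that commute with $R_1$. We regard $\alpha$ as a real number and identify $\H^\infty_\alpha$ with the Polish space of $f\in\tH^\infty$ with translation number $\alpha$. Conjugacies of the circle maps then correspond to conjugacies of these lifts. With $\norm{\cdot}_j$ the $C^j$ norm, we set
\[
d_j(f,g)=\max\{\norm{f-g}_j,\norm{f^{-1}-g^{-1}}_j\},\qquad \abs f_j=d_j(f,\id).
\]
We identify vector fields on $\R$ with functions and write $\exp X$ for the time-one map of $X$. We fix a smooth function $\sigma:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$.

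We use the following standard facts, for $j\ge1$.
\begin{itemize}
\item A set on which $\abs\cdot_{j+1}$ is bounded is relatively compact in $\tH^j$.
\item On an interval of length one, $\norm\varphi_i\le C_j\norm\varphi_0^{1-i/j}\norm\varphi_j^{i/j}$ for $0\le i\le j$.
\item If $X$ is periodic and $\norm X_j\le1$, then $\abs{\exp X}_j\le C_j\norm X_j$.
\item If $\sum_n\abs{\psi_n}_j<\infty$ for every $j$, then the products $\psi_1\circ\dots\circ\psi_n$ converge in $\tH^\infty$.
\end{itemize}

For irrational $\alpha$ with convergents $p_n/q_n$ and for $f\in\H^\infty_\alpha$, put
\[
\beta_n=\abs{q_n\alpha-p_n},\qquad M_n=M_n(f)=\norm{f^{q_n}-p_n-\id}_0 .
\]
Then $\beta_n\le M_n$ and $1/(2q_{n+1})<\beta_n<1/q_{n+1}$. We need three results of Yoccoz.

\begin{theorem}\label{thm:Y}
Let $\alpha$ be irrational.
\begin{enumerate}
\item \cite[Chapter III]{Y2} The $C^\infty$-conjugacy class of $R_\alpha$ is dense in $\H^\infty_\alpha$.
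\item \cite{Y1} (restated in \cite{FK}) For $f\in\H^\infty_\alpha$ and $N\in\N$ there is $C=C(f,N)$ such that, for all large $n$,
\[
M_n\le M_{n-1}\,\frac{\beta_n/\beta_{n-1}+CM_{n-1}^N}{1-CM_{n-1}^{1/2}}.
\]
\item \cite{He,Y1} If $\alpha$ has bounded partial quotients and $r\ge1$, then every $f\in\tH^{r+2}$ with translation number $\alpha$ is $C^r$-conjugate to $R_\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Notions from Descriptive Set Theory}\label{subsec:DST}

An equivalence relation is \emph{classifiable by countable structures} if there is a Borel map to the space of countable structures in some countable language under which two points are equivalent exactly when their images are isomorphic.

Let a Polish group $G$ act continuously on a Polish space $X$. Given open sets $U\ni x$ and $O\ni 1_G$, the \emph{local orbit} of $x$ is the set of points reached from $x$ by successively applying elements of $O$ without leaving $U$. The point $x$ is \emph{turbulent} if all its local orbits are somewhere dense. The action is \emph{generically turbulent} if, on an invariant dense $G_\delta$ set, all points are turbulent and all orbits are dense and meager.

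\begin{theorem}[Hjorth \cite{Hj1}; see also \cite{Ke2}]\label{thm:Hj}
Suppose that all orbits are meager and that some turbulent point has a dense orbit. Then the action is generically turbulent. In that case, every Borel map from $X$ to countable structures that sends each orbit into an isomorphism class sends a comeager set into a single isomorphism class.
\end{theorem}

An analytic set is \emph{complete analytic} if every analytic subset of the Cantor space is a continuous preimage of it. Such a set is not Borel. Let $\mathrm{Tr}$ be the compact space of nonempty trees $\T\subseteq\{0,1\}^{<\N}$. The set $\mathrm{IF}^*$ of trees that have a branch with infinitely many $1$'s is complete analytic \cite[27.3]{Ke1}.

\section{Strategy of proof}

Theorems \ref{theo:A} and \ref{theo:B} follow from two propositions. The first is proved in Section \ref{sec:turb}, the second in Sections \ref{sec:constr} and \ref{sec:red}. Theorem \ref{theo:C} is proved independently in Section \ref{sec:generic}.

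\begin{prop}\label{prop:A}
Let $\alpha$ be a Liouville number.
\begin{enumerate}
\item[(T1)] $R_\alpha$ is a turbulent point of $\H^\infty_\alpha$.
\item[(T2)] For every $g\in\H^\infty_\alpha$, the set of $f\in\H^\infty_\alpha$ conjugate to $g$ by a bi-H\"older homeomorphism is meager.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:A}]
By (T1), (T2) and Theorem \ref{thm:Y}(1), the hypotheses of Theorem \ref{thm:Hj} hold. Suppose that a Borel map classifies $\mathcal D$-conjugacy by countable structures on a non-meager Borel set $B$. The $\H^\infty$-saturation of $B$ is analytic and invariant. It is non-meager, hence comeager because there is a dense orbit. On an invariant comeager Borel subset of it we can choose, in a Borel way, a conjugate in $B$ of each point: after replacing $B$ by a non-meager Borel subset, apply large section uniformization \cite[18.6]{Ke1} to the set of pairs $(f,h)$ with $hfh^{-1}\in B$, whose sections are non-meager for comeager many $f$. This extends the classifying map to a comeager invariant set, and we let it be constant elsewhere. By Theorem \ref{thm:Hj} some $\mathcal D$-conjugacy class is comeager. Since $\mathcal D$ is a group, its elements are bi-H\"older, and this contradicts (T2).
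\end{proof}

\begin{prop}\label{prop:B}
Every open interval contains a Liouville number $\alpha$ for which there is a continuous map $\T\mapsto(f_\T,g_\T)$ from $\mathrm{Tr}$ to $\H^\infty_\alpha\times\H^\infty_\alpha$ with the following properties.
\begin{enumerate}
\item[(R1)] If $\T\in\mathrm{IF}^*$, then $f_\T$ and $g_\T$ are $C^\infty$-conjugate.
\item[(R2)] If $f_\T$ and $g_\T$ are $C^\infty$-conjugate, then $\T\in\mathrm{IF}^*$.
\end{enumerate}
\end{prop}

Since $C^\infty$-conjugacy is analytic, Proposition \ref{prop:B} implies Theorem \ref{theo:B}.

Two maps in $\H^\infty_\alpha$ have a whole circle of topological conjugacies, and (R2) requires control of all of them. We approximate $f_\T$ by maps whose centralizer is a group $\Lambda_n+\R V_n\subset\R^2$, where $\Lambda_n\supseteq\Z^2$ is a lattice. A smooth conjugacy turns out to be described by points $\xi_n\in\Lambda_n$, with $\xi_{n+1}-\xi_n$ a multiple of $V_n$ that is very close to a prescribed one. The group $\Lambda_n/\Z^2$ is a sum of cyclic groups of distinct prime orders, indexed by nodes of the tree. The direction $V_n$ is chosen so that a nonzero coordinate at a node must be passed on to one of its children. Smoothness then holds exactly when the resulting branches contain infinitely many $1$'s.

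\section{Proof of Proposition \ref{prop:A}}\label{sec:turb}

Let $\alpha$ be Liouville. Fix an infinite set $\L$ of integers $n\ge3$ along which $\log\beta_n/\log\beta_{n-1}\to\infty$, and put
\[
\Gamma_N(f)=\sup_{n\in\L}M_n(f)/M_{n-1}(f)^{N+1}.
\]

\begin{lemma}\label{lem:Baire}
Each $\Gamma_N$ is finite on $\H^\infty_\alpha$ and bounded on a neighborhood of $R_\alpha$.
\end{lemma}

\begin{proof}
For large $n\in\L$ we have $\beta_n/\beta_{n-1}\le\beta_{n-1}^N\le M_{n-1}^N$, so finiteness follows from Theorem \ref{thm:Y}(2). The function $\Gamma_N$ is lower semicontinuous. By Baire's theorem it is bounded on a nonempty open set, which contains some $hR_\alpha h^{-1}$ with $h\in\tH^\infty$ by Theorem \ref{thm:Y}(1). Conjugation by $h$ changes all the $M_n$ by bounded factors, which gives the claim.
\end{proof}

\subsection{Linearizable approximations depending continuously on the map}

\begin{lemma}\label{lem:approx}
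For $n\in\L$ there are continuous maps $k_n:\H^\infty_\alpha\to\id+C^\infty(\R/\Z)$ with $k_n(R_\alpha)=\id$ and the following property. Let $r\ge1$, and let $\mathcal K\subset\H^\infty_\alpha$ be a compact set on which $\Gamma_{4(r+1)}$ is bounded. Then $k_n(\mathcal K)\subset\tH^\infty$ for all large $n\in\L$, and
\[
\sup_{f\in\mathcal K}\norm{k_n(f)^{-1}\circ R_\alpha\circ k_n(f)-f}_r\longrightarrow0\qquad(n\to\infty,\ n\in\L).
\]
\end{lemma}

\begin{proof}
Write
\[
q=q_n,\quad F=f^{q_{n-1}}-p_{n-1},\quad m=\abs{F-\id},\quad M=M_{n-1},\quad \gamma=f^{q}-p_n-\id,
\]
and let $v$ be the total variation of $\log Df$ on the circle. Put $s=r+1$ and $N=4s$. Constants below depend only on $\mathcal K$ and $r$. Since $M_{n+2}\le M_n$ and $M_n\to0$, Dini's theorem shows that $M\to0$ uniformly on $\mathcal K$.

We recall the classical facts of Denjoy theory \cite{He}, writing intervals regardless of the order of their endpoints. We have $\abs{\log DF}\le v$. The intervals $f^i[x,Fx]$, $0\le i<q$, have disjoint interiors on the circle, so $f^i$ has distortion at most $e^v$ on $[x,Fx]$ for $i\le q$. The intervals $f^i[x,F^2x]$, $0\le i<q$, cover the circle, and every orbit segment of length $q$ meets $[x,F^2x]$ modulo $1$. Finally, $x+\gamma(x)\in[F^{-1}x,x]$. It follows that $e^{-v}\le m(y)/m(x)\le e^v$ for $y\in[x,Fx]$, and that
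\begin{equation}\label{eq:Denjoy}
C^{-1}\le\sum_{i<q}m(f^ix)\le1,\qquad Df^i(x)\asymp\frac{m(f^ix)}{m(x)}\quad(0\le i\le q).
\end{equation}
It also follows that every orbit segment of length $q$ meets the set $\{m\ge e^{-2v}M\}$.

\smallskip
\emph{Definition of $k_n$.} Put $\chi=\sigma(2e^{2v}m/M-1)$. Then $m\asymp M$ on the support of $\chi$, and $\prod_{l<q}(1-\chi\circ f^l)=0$. Define
\[
\bar k=\frac1q\sum_{i<q}(f^i-i\alpha),\qquad \bar e=\bar k\circ f-\bar k-\alpha=\frac1q\bigl(\gamma-(q\alpha-p_n)\bigr),
\]
\[
w=\sum_{i<q}(\bar e\circ f^i)\prod_{l=0}^{i}(1-\chi\circ f^l),\qquad k=k_n(f)=\bar k+w .
\]
This depends continuously on $f$, and $k_n(R_\alpha)=\id$. Since $w=(1-\chi)(\bar e+w\circ f)$, we have
\begin{equation}\label{eq:k}
k\circ f-k-\alpha=e,\qquad\text{where } e=\chi\cdot(\bar e+w\circ f).
\end{equation}

\emph{Derivatives of iterates.} We claim that
\begin{equation}\label{eq:der}
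\abs{D^jf^i(x)}\le C\,m(f^ix)\,m(x)^{-j}\qquad(0\le i\le q,\ 1\le j\le2s).
\end{equation}
The case $j=1$ is \eqref{eq:Denjoy}. Assume the claim up to order $j$. Differentiating $\log Df^i=\sum_{l<i}\log Df\circ f^l$ and using \eqref{eq:Denjoy} gives $\abs{D^{j'}\log Df^i}\le Cm^{-j'}$ for $1\le j'\le j$. Differentiating $Df^i=e^{\log Df^i}$ then gives order $j+1$.

For a function $\varphi$ put $[\varphi](x)=\max_{0\le j\le s}m(x)^j\abs{D^j\varphi(x)}$. By \eqref{eq:der},
\[
[\varphi\circ f^i](x)\le C[\varphi](f^ix)\quad(0\le i\le q),\qquad [m]\le Cm,\qquad[\chi]\le C.
\]

\emph{Size of the error.} By bounded distortion, $\abs\gamma/m$ changes by a bounded factor along an orbit segment of length $q$. Such a segment meets $\{m\ge e^{-2v}M\}$, so $\abs\gamma\le C(M_n/M)m\le CM^Nm$. By \eqref{eq:der} we also have $\abs{D^j\gamma}\le Cm^{1-j}$ for $1\le j\le2s$. Interpolation on $[x,Fx]$, rescaled to length one, yields $[\gamma]\le CM^{N/2}m$. Moreover $\beta_n\le M^N\beta_{n-1}\le M^N/q$ for large $n\in\L$. With \eqref{eq:Denjoy} this gives
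\[
\sum_{i\le q}[\bar e\circ f^i]\le CM^{N/2}/q .
\]
By \eqref{eq:Denjoy}, at most $C/M$ of the points $f^lx$, $l<q$, lie in the support of $\chi$. Hence each product in the definition of $w$ satisfies $[\,\cdot\,]\le CM^{-s}$. As $N/2-s=s$, we conclude that
\begin{equation}\label{eq:small}
[w]+[e]\le CM^{s}/q .
\end{equation}

\emph{Conclusion.} By \eqref{eq:Denjoy} and \eqref{eq:der} we have $D\bar k\asymp1/(qm)$ and $\abs{D^j\bar k}\le C/(qm^j)$ for $1\le j\le s$. By \eqref{eq:small} the same holds for $k$ when $n$ is large, so $k\in\tH^\infty$. By \eqref{eq:k},
\[
\hat f:=k^{-1}\circ R_\alpha\circ k=k^{-1}\circ(k\circ f-e).
\]
Thus $\hat f=f$ off the support of $\chi$. If $x$ lies in the support, then $m\asymp M$ on intervals of length $\asymp M$ centered at $x$ and $f(x)$. Magnify these intervals by $1/M$, and magnify the values of $k$ and $e$ by $q$. In the new coordinates $Dk\asymp1$, the derivatives of $k$ and $f$ up to order $s$ are bounded, and $e$ is $O(M^s)$ in $C^s$. So $\hat f-f$ is $O(M^s)$ in $C^{r}$ in these coordinates. Scaling back gives $\abs{D^j(\hat f-f)}\le CM^{s+1-j}\le CM^2$ for $j\le r$.
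\end{proof}

\subsection{Local orbits and meager classes}

\begin{proof}[Proof of (T1)]
Let $U\ni R_\alpha$ and $O\ni\id$ be open. Choose $r\ge1$ and $\eta>0$ such that $U$ contains all $f\in\H^\infty_\alpha$ with $\norm{f-R_\alpha}_r<2\eta$. By Lemma \ref{lem:Baire} there is a neighborhood $U'\subseteq\{\norm{f-R_\alpha}_r<\eta\}$ of $R_\alpha$ on which $\Gamma_{4(r+1)}$ is bounded.

For $f\in\H^\infty_\alpha$ and $t\in[0,1]$ put $f_t=(1-t)R_\alpha+tf+\lambda(t)$, where the real number $\lambda(t)$ makes the translation number equal to $\alpha$. The translation number is continuous and nondecreasing in $\lambda$, and it takes each irrational value only once. So $\lambda(t)$ is unique and continuous, and $\abs{\lambda(t)}\le\norm{f-R_\alpha}_0$. Thus $(f_t)$ is a path from $R_\alpha$ to $f$ with $\norm{f_t-R_\alpha}_j\le2\norm{f-R_\alpha}_j$ for all $j$. It lies in $U'$ for all $f$ in some neighborhood $U''$ of $R_\alpha$.

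Fix $f\in U''$ and apply Lemma \ref{lem:approx} to this path. For large $n\in\L$, the map $t\mapsto k_n(f_t)$ is a path in $\tH^\infty$ that starts at $\id$, and $k_n(f_t)^{-1}R_\alpha k_n(f_t)\in U$ for all $t$. Subdividing $[0,1]$ finely shows that $k_n(f)^{-1}R_\alpha k_n(f)$ belongs to the local orbit of $R_\alpha$. These maps converge to $f$ in $C^\infty$, because Lemma \ref{lem:approx} applies to $\mathcal K=\{f\}$ for every $r$. So the local orbit is dense in $U''$.
\end{proof}

\begin{proof}[Proof of (T2)]
Let $B_j(g)$ be the set of $hgh^{-1}\in\H^\infty_\alpha$ such that $h$ and $h^{-1}$ are H\"older on the circle with exponent $1/j$ and constant $j$. It is closed by the Arzel\`a--Ascoli theorem. Suppose that it has an interior point. By Theorem \ref{thm:Y}(1) we may take that point smoothly conjugate to $R_\alpha$. Composing conjugacies, we find an integer $a$ such that $B_a(R_\alpha)$ is a neighborhood of $R_\alpha$.

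Let $\zeta$ be smooth and nondecreasing, constant on $[0,1/2]$, with $\zeta(x+1)=\zeta(x)+1$. For $q=q_n$ with $n\in\L$, put
\[
h_q(x)=q^{-a}x+(1-q^{-a})\,\zeta(qx)/q .
\]
This diffeomorphism commutes with $R_{p_n/q}$, and each $\abs{h_q}_j$ is bounded by a polynomial in $q$. Since $\abs{\alpha-p_n/q}$ decays faster than every power of $q$, we get $h_q^{-1}R_\alpha h_q\to R_\alpha$ in $C^\infty$ (compare \cite{FS}).

Every $h$ with $hR_\alpha h^{-1}=h_q^{-1}R_\alpha h_q$ has the form $h_q^{-1}R_t$. It therefore maps an interval of length $q^{-a-1}/2$ onto one of length $1/(2q)$. For large $q$ this is incompatible with exponent $1/a$ and constant $a$. Hence every $B_j(g)$ is nowhere dense.
\end{proof}

\section{Construction of the reduction}\label{sec:constr}

\subsection{Parabolic actions}

A \emph{direction} is a primitive vector $V=(-p,q)\in\Z^2$ with $q>0$. Its \emph{slope} is $p/q$, and we put $\rho_V(x,y)=x+yp/q$, so that $\ker\rho_V=\R V$. A \emph{lattice} will mean a subgroup $\Lambda\subset\Q^2$ that contains $\Z^2$ with finite index.

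\begin{definition}
Let $V$ be a direction, $\Lambda$ a lattice and $K=\Lambda+\R V$. A \emph{parabolic action} of $K$ is a homomorphism $\Phi:K\to\tH^\infty$ such that
\begin{itemize}
\item $\Phi(1,0)=R_1$;
\item $\Phi(tV)=\exp(tX)$ for a smooth vector field $X\ge0$, called the \emph{generator}, which has zeros and satisfies $D^2X>0$ at each of them;
\item the infinite cyclic group $K/\R V$ acts simply transitively on the zeros of $X$.
\end{itemize}
\end{definition}

The translation number of $\Phi(0,1)$ is the slope of $V$, since $\Phi(V)$ has a fixed point.

\begin{lemma}\label{lem:cent}
Let $\Phi$ be a parabolic action of $K$.
\begin{enumerate}
\item Every $\psi\in\tH^2$ that commutes with $\Phi(0,1)$ belongs to $\Phi(K)$.
\item For every $\varepsilon>0$ there is $\eta>0$ such that $\norm{\Phi(\kappa)-\Phi(\kappa')}_0<\eta$ implies $\kappa-\kappa'=tV$ with $\abs t<\varepsilon$.
\end{enumerate}
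\end{lemma}

\begin{proof}
(1) The map $\psi$ commutes with $\Phi(V)=\exp X$, so it permutes the zeros of $X$. After composing with an element of $\Phi(K)$, we may assume that it fixes them. Between consecutive zeros $a<b$, the function $D\psi\cdot X/(X\circ\psi)$ is invariant under $\exp X$ and has the limit $1/D\psi(a)$ at $a$. It is therefore a constant $c$, and $\psi\exp(X)\psi^{-1}=\exp(cX)$ on $[a,b]$. This forces $c=1$, so $\psi=\exp(tX)$ on $[a,b]$ for some $t$. At a zero we have $D^2\exp(tX)=tD^2X$. As $\psi$ is $C^2$, adjacent intervals give the same $t$.

(2) We have $\norm{\Phi(\kappa)-\Phi(\kappa')}_0=\norm{\Phi(\kappa-\kappa')-\id}_0$. If this is less than the minimal distance between zeros, then $\kappa-\kappa'\in\R V$. Finally, $\norm{\exp(tX)-\id}_0$ is positive for $t\ne0$ and nondecreasing in $\abs t$.
\end{proof}

The next lemma changes the direction of a parabolic action while nearly preserving the action of a prescribed lattice. The new action has no elements of bounded norm other than those very close to that lattice.

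\begin{lemma}\label{lem:step}
Let $\Phi$ be a parabolic action of $\Lambda+\R V$. Let $V^*\in\Z^2$ satisfy $\rho_V(V^*)<0$, and put $V^\ell=V^*+\ell V$. Fix an integer $J\ge2$, numbers $L,\eta>0$ and a finite set $E\subset\Lambda$. For every sufficiently large integer $\ell$ such that $V^\ell$ is primitive, there is a parabolic action $\Phi'$ of $K'=\Lambda+\R V^\ell$, with generator $X'$, such that:
\begin{enumerate}
\item[(a)] $d_J(\Phi'(\xi),\Phi(\xi))<\eta$ for all $\xi\in E$;
\item[(b)] $\norm{X'}_j\le\ell^{2j+1}$ for $j\le J$;
\item[(c)] if $\kappa\in K'$, $2\le j\le J$ and $\abs{\Phi'(\kappa)}_j\le L$, then $\kappa=\xi+sV^\ell$ with
\[
\xi\in\Lambda,\qquad\abs s\le\ell^{1-j},\qquad d_0(\Phi'(\kappa),\Phi(\xi))<\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Choose a basis $u,v$ of $\Lambda$ with $V=dv$, $d\ge1$, and $\rho_V(u)>0$. Then $\Phi(u)$ moves each zero of the generator to the next one on its right. So there is an increasing smooth diffeomorphism $H$ of $\R$ such that $\bar\Phi=H\Phi H^{-1}$ satisfies
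\[
\bar\Phi(u)=R_1,\qquad\bar\Phi(tv)=\exp(tY),
\]
where $Y$ is $1$-periodic and $Y(x)\asymp\operatorname{dist}(x,\Z)^2$. Write $V^*=-bu+b'v$ with integers $b\ge1$ and $b'$. Then
\[
V^\ell=b(Av-u),\qquad A=(b'+\ell d)/b .
\]
It suffices to treat each residue class of $\ell$ modulo $b$. So we assume that $A\bmod1$ is fixed, and we let $q$ be its denominator. We have $K'=\{xv+x'u: x,x'\in\R,\ x+x'A\in\frac1q\Z\}$.

\smallskip
\emph{Step 2: a model action.} Take $\delta>0$ and $h\in\tH^\infty$ with $h(0)=0$, such that $P=h(\frac1q\Z)$ is invariant under no non-integer translation. Such $h$ exist arbitrarily close to $\id$: make one gap of $P/\Z$ longer than the others. Let $Z$ be the image under $h$ of the vector field $\sin^2(\pi qy)$. Define an action of $K'$ by
\[
\Xi(xv+x'u)=hR_{x+x'A}h^{-1}\circ\exp(-x'\delta Z).
\]
Then $\Xi(v)=R_1$ and $\Xi(sV^\ell)=\exp(sb\delta Z)$. The zeros of $Z$ are double and form the set $P$, on which $K'/\R V^\ell$ acts simply transitively. Put $U=\Xi(u)$ and $N=R_AU^{-1}$. The map $N\in\tH^\infty$ does not depend on $\ell$, and it tends to $\id$ as $(h,\delta)\to(\id,0)$.

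\smallskip
\emph{Step 3: gluing.} Define $\epsilon>0$ by $\int_0^1dx/(Y+\epsilon)=A$. Then $\epsilon\asymp\ell^{-2}$. Let $\theta:\R\to\R$ solve $D\theta=Y\circ\theta+\epsilon$ with $\theta(0)=0$. Thus $\theta R_A=R_1\theta$ and $\theta R_1\theta^{-1}=\exp(Y+\epsilon)$. Put $y_0=\theta^{-1}(1/2)$. Both $y_0$ and $A-y_0$ tend to infinity with $\ell$. The map
\[
S_0(y)=y+\sigma(y-y_0)\,(N(y)-y)
\]
is a diffeomorphism close to $\id$. It equals $\id$ to the left of $y_0$ and $N$ to the right of $y_0+1$. Hence $S_0U=R_AS_0$ on $[y_0+2-A,\,y_0]$. So there is a smooth diffeomorphism $S$ of $\R$ with $SU=R_AS$ that agrees with $S_0$ on $[y_0+2-A,\,y_0+A-1]$. Put
\[
\Theta=\theta\circ S,\qquad\Psi(\kappa)=\Theta\,\Xi(\kappa)\,\Theta^{-1}\quad(\kappa\in K').
\]
Then $\Psi(u)=R_1$, so $\Psi$ takes values in $\tH^\infty$.

Since $N$ commutes with $R_1$, we have $SR_1S^{-1}(y)=y+1$ for $y\in[0,A]$ with $\abs{y-y_0}>3$. At the corresponding points $\Psi(v)=\exp(Y+\epsilon)$. On the remaining window $SR_1S^{-1}$ is close to $R_1$, and $\theta(y_0+\cdot)$ converges smoothly, as $\ell\to\infty$, to the trajectory of $Y$ through $1/2$, which is a local diffeomorphism. Therefore
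\begin{equation}\label{eq:conv}
\Psi(\xi)\to\bar\Phi(\xi)\ \text{ in $C^\infty$ for every $\xi\in\Lambda$, as }(h,\delta,\ell)\to(\id,0,\infty).
\end{equation}
In particular, $G=H^{-1}\Psi(1,0)H$ has no fixed point and tends to $R_1$ smoothly on compact sets. Define $\nu$ on $[0,1]$ by $\nu(x)=x+\sigma(3x-1)(G(x-1)-x)$, and extend it by $\nu R_1=G\nu$. Then $H'=H\nu$ is a diffeomorphism of $\R$ that tends to $H$ smoothly on compact sets. We set
\[
\Phi'=H'^{-1}\Psi H' .
\]
This is a parabolic action of $K'$, and $\Phi'(\xi)\to\Phi(\xi)$ for $\xi\in\Lambda$ by \eqref{eq:conv}.

\smallskip
\emph{Step 4: an a priori bound.} In this step, constants are uniform for $(h,\delta,\ell)$ near $(\id,0,\infty)$. Let $\kappa$ and $j$ be as in (c). Then $\abs{\Psi(\kappa)}_j\le L'$ for a constant $L'$. Choose an integer $i$ with $\abs i\le L'+1$ such that $\psi=\Psi(\kappa-iu)$ satisfies $\abs{\psi(0)}\le1/2$. Write
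\[
\hat\psi=\Theta^{-1}\psi\Theta=hR_ch^{-1}\circ\exp(tZ),\qquad c\in\tfrac1q\Z,\ t\in\R .
\]
The map $\psi$ is uniformly bi-Lipschitz and commutes with $\Psi(v)$, and $\Psi(v)-\id\asymp Y+\epsilon$. Comparing the displacements at $0$ and $\psi(0)$ gives $Y(\psi(0))\le C\epsilon$, so $\abs{\psi(0)}\le C\sqrt\epsilon$. Since $\psi(1)=\psi(0)+1$, the bi-Lipschitz bound now places $\psi(1/2)$ in a fixed compact subinterval of $(0,1)$. There $Y$ is bounded below, so $\hat\psi$ moves $\Theta^{-1}(1/2)$ by a bounded amount. As $c$ is the translation number of $\hat\psi$, we obtain $\abs c\le C_0$ for a constant $C_0$.

Enlarge $E$ so that it contains all $iu+cv$ with integers $\abs i\le L'+1$ and $\abs c\le C_0$. Now fix $h$ and $\delta$ so that (a) holds, with $\eta/2$ in place of $\eta$, for all large $\ell$. From here on, constants may depend on $h$ and $\delta$ but not on $\ell$.

\smallskip
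\emph{Step 5: proof of (b).} The vector field $S_*Z$ is $A$-periodic, with derivatives bounded independently of $\ell$. Also $\abs{D^j\theta^{-1}}\le C\epsilon^{-j}$ for $j\ge1$, because $D\theta^{-1}=1/(Y+\epsilon)$. Hence $\Theta_*Z=(Y+\epsilon)\cdot(S_*Z)\circ\theta^{-1}$ has $C^j$ norm at most $C\epsilon^{-j}$. The generator $X'$ is the image of $b\delta\,\Theta_*Z$ under $H'^{-1}$. Therefore $\norm{X'}_j\le C\ell^{2j}$ for $0\le j\le J$, and (b) follows.

\smallskip
\emph{Step 6: proof of (c).} On each fixed compact interval, $S=\id$ for large $\ell$. Moreover $\theta/\epsilon\to\id$ in $C^2$ there, because $z=\theta/\epsilon$ solves $Dz=1+Y(\epsilon z)/\epsilon$. The map $z\mapsto\psi(\epsilon z)/\epsilon$ has bounded first derivative, and its second derivative is $O(\epsilon)$. Since $\abs c\le C_0$, it follows that $D^2\hat\psi\to0$ on $[0,1]$, uniformly in $\kappa$. As $\hat\psi$ commutes with $R_1$ and $\hat\psi(0)=h(c)$, we get $\norm{\hat\psi-R_{h(c)}}_0\to0$.

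Now $\hat\psi(P)=P$, and $c$ ranges over a finite set. So for large $\ell$ we must have $P+h(c)=P$, which means $c\in\Z$. Thus $\kappa=\xi+sV^\ell$ with $\xi=iu+cv\in E$.

The function $\varphi=\Psi(sV^\ell)-\id=\Psi(\kappa)\Psi(\xi)^{-1}-\id$ satisfies $\norm\varphi_j\le C$. By Step 5 we have $\norm\varphi_0\le C\abs s$. Since $\Theta=\theta$ near $0$ and $D\theta(0)=\epsilon$,
\[
\abs{D^2\varphi(0)}=\abs s\,b\delta\,D^2Z(0)/\epsilon .
\]
Interpolation gives $\abs s/\epsilon\le C\abs s^{1-2/j}$. Hence $\abs s\le C\epsilon^{j/2}\le\ell^{1-j}$ for large $\ell$. Finally $d_0(\Phi'(\kappa),\Phi'(\xi))\le C\abs s<\eta/2$, and (c) follows from the choice of $h$ and $\delta$.
\end{proof}

\subsection{Lattices attached to a tree}

A \emph{node} is a pair $w=(i,\s)$ with $i\ge1$ and $\s\in\{0,1\}^{<\N}$. It is a \emph{root} if $\s$ is empty. Its \emph{children} are $w0=(i,\s0)$ and $w1=(i,\s1)$. Its \emph{weight} $\omega(w)$ is $i$ plus the number of $1$'s in $\s$. Enumerate the nodes as $w_1,w_2,\dots$, with parents before children, and put
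\[
W_1=\emptyset,\qquad W_{n+1}=(W_n\setminus\{w_n\})\cup\{w_n0,w_n1\}.
\]
Note that $w_n\in W_n$ unless $w_n$ is a root.

We shall choose directions $V_n$, integers $\ell_n\ge2^n$, and primes $p_w$ for the nodes $w$ that are not roots, all independent of the tree. Let $C_n\subset\R^2/\Z^2$ be the image of $\R V_n$, identified with $\R/\Z$ by $t\mapsto tV_n$. For a child $w$ of $w_n$, let $G_w$ be the subgroup of $C_n$ of order $p_w$. The choices will satisfy:
\begin{enumerate}
\item[(L1)] $\ell_n$ exceeds all primes chosen earlier, and $\ell_n^{\omega(w)}<p_w\le2\ell_n^{\omega(w)}$ for both children $w$ of $w_n$;
\item[(L2)] for $w\in W_n$, we have $G_w\subset C_n$ if and only if $w=w_n$.
\end{enumerate}
By (L1) the primes are odd and distinct. For $\T\in\mathrm{Tr}$, call $(i,\s)$ \emph{present} if $\s\in\T$. Let $\Lambda_n=\Lambda_n(\T)$ be the lattice with
\[
\Lambda_n/\Z^2=\bigoplus_{w\in W_n,\ w\text{ present}}G_w .
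\]
By (L2),
\[
K_n:=\Lambda_n+\R V_n=\Lambda_{n+1}+\R V_n .
\]

The following observation lets us maintain (L2). Suppose that $V_1,\dots,V_n$ and the primes $p_w$, $w\in W_{n+1}$, are given. If $w$ is a child of $w_m$, then $G_w$ lies in the circle defined by a primitive vector $V$ exactly when $p_w$ divides $\det(V,V_m)$. The reduction map $SL_2(\Z)\to\prod_{w\in W_{n+1}}SL_2(\Z/p_w\Z)$ is onto. So there is a primitive vector $V^*$ for which this divisibility holds, among $w\in W_{n+1}$, precisely when $w=w_{n+1}$. Some child of $w_n$ differs from $w_{n+1}$, so $\det(V^*,V_n)\ne0$. Changing sign if necessary, we have $\rho_{V_n}(V^*)<0$. If $\ell$ is a large positive multiple of $\det(V^*,V_n)\prod_{w\in W_{n+1}}p_w$, then
\begin{equation}\label{eq:V}
V_{n+1}=V^*+\ell V_n
\end{equation}
satisfies (L2). It is also primitive: a prime dividing it divides $\det(V^*,V_n)$, hence $\ell$, hence $V^*$. Its slope exceeds that of $V_n$, and tends to it as $\ell\to\infty$.

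\subsection{The induction}

We construct parabolic actions $\Phi_n$ of $K_n$, with generators $X_n$. Each $\Phi_n$ depends on only finitely many entries of $\T$. Hence all constants at a given stage can be chosen simultaneously for all trees. Put $o_n=1/2$ if $w_n$ is a root and $o_n=0$ otherwise, and define
\[
B_1=\id,\qquad B_{n+1}=B_n\Phi_n(o_nV_n),\qquad f_n=\Phi_n(0,1),\qquad g_n=B_nf_nB_n^{-1}.
\]
Note that also $g_n=B_{n+1}f_nB_{n+1}^{-1}$.

To start, take $V_1=(-p,q)$ with $p/q$ in the given interval, and put $\ell_1=2$ and $\eta_0=1$. Let $\Phi_1(x,y)=R_{x+yp/q}\circ\exp(yX)$ with $X(z)=\sin^2(\pi qz)$.

Suppose that $V_n$, $\ell_n$ and $\Phi_n$ are given. Choose the primes of the children of $w_n$ as in (L1), using Bertrand's postulate. This determines $\Lambda_{n+1}$. Then choose three constants, in the following order.
\begin{enumerate}
\item[(C1)] By Lemma \ref{lem:cent}(2), there is $0<\eta_n\le\eta_{n-1}$ such that, for $\kappa,\kappa'\in K_n$,
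\[
\norm{\Phi_n(\kappa)-\Phi_n(\kappa')}_0\le\bigl(1+2\norm{D\Phi_n(o_nV_n)}_0\bigr)\eta_n
\]
implies $\kappa-\kappa'=tV_n$ with $\abs t\le\ell_n^{-n}$.
\item[(C2)] There is $0<\varepsilon_n\le1$ with the following property. Suppose that $d_0(f,f_n)\le\varepsilon_n$, $d_0(g,g_n)\le\varepsilon_n$ and $\phi f=g\phi$, where $\abs\phi_{j+1}\le n$ for some $2\le j\le n$. Then $d_j(B_n^{-1}\phi,\Phi_n(\kappa))<\eta_n$ for some $\kappa\in K_n$. Indeed, otherwise compactness would yield $\phi\in\tH^j$ with $\phi f_n=g_n\phi$ and $B_n^{-1}\phi\notin\Phi_n(K_n)$, contrary to Lemma \ref{lem:cent}(1).
\item[(C3)] There is $L_n$ such that $\abs{B_{n+1}^{-1}\phi}_j+1\le L_n$ whenever $1\le j\le n+1$ and $\abs\phi_j\le n+1$.
\end{enumerate}
Let $E_n$ consist of $(0,1)$ and all $\xi\in\Lambda_{n+1}$ with $\abs\xi\le\abs{V_1}+\dots+\abs{V_n}$. Apply Lemma \ref{lem:step} to $\Phi_n$ with $\Lambda=\Lambda_{n+1}$, $J=n+1$, $L=L_n$, $E=E_n$, and $V^*$ as in \eqref{eq:V}. Take $\eta\le\eta_n$ so small that the resulting action $\Phi_{n+1}$ satisfies
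\begin{align}
d_n(f_{n+1},f_n)+d_n(g_{n+1},g_n)&\le2^{-n}\min\{\varepsilon_1,\dots,\varepsilon_n\},\label{eq:Cauchy}\\
\abs{\Phi_n(\xi)^{-1}\Phi_{n+1}(\xi)}_n&\le2^{-n}\qquad(\xi\in E_n).\label{eq:E}
\end{align}
Let $\ell_{n+1}$ be a value of $\ell$ that is admissible in \eqref{eq:V} and large enough for the lemma, for all trees. We also require that it exceed $2\ell_n$ and all primes chosen so far. Finally, we take it so large that the slopes $\alpha_n$ of $V_n$, with denominators $Q_n$, remain in a fixed compact subinterval of the given interval and satisfy $Q_{n+1}>Q_n$ and $0<\alpha_{n+1}-\alpha_n<2^{-n}Q_n^{-n}$. This completes the induction.

\section{Proof of Proposition \ref{prop:B}}\label{sec:red}

The number $\alpha=\lim\alpha_n$ is Liouville, lies in the given interval, and does not depend on $\T$. By \eqref{eq:Cauchy}, the maps $f_n$ and $g_n$ converge in $\tH^\infty$, uniformly in $\T$, to maps $f=f_\T$ and $g=g_\T$. The limits depend continuously on $\T$ and have translation number $\alpha$. They satisfy $d_0(f,f_n)\le\varepsilon_n$ and $d_0(g,g_n)\le\varepsilon_n$ for all $n$.

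\begin{proof}[Proof of (R1)]
Let $z$ be a branch of $\T$ with infinitely many $1$'s. Call a node $(i,\s)$ \emph{active} if $\s$ is an initial segment of $z$. Active nodes are present, and only finitely many of them have weight below any given bound. We define $\xi_n\in\Lambda_n$, whose class modulo $\Z^2$ has nonzero components only at active nodes, and real numbers $t_n$ with
\begin{equation}\label{eq:rec}
\xi_{n+1}=\xi_n+(t_n-o_n)V_n .
\end{equation}

Put $\xi_1=0$. If $w_n$ is not active, then it is not a root, and we put $t_n=0$. If $w_n$ is active, let $w'$ be its active child. Let $x\in C_n$ be the component of $\xi_n$ at $w_n$, with $x=0$ for a root. Choose $x'\in G_{w'}$ nearest to $x-o_n$, and let $t_n$ be the representative of $x'-x+o_n$ of least absolute value. Then \eqref{eq:rec} removes the component $x$ and adds the component $x'$. So $\xi_{n+1}\in\Lambda_{n+1}$, and $\abs{t_n}\le1/p_{w'}\le\ell_n^{-\omega(w')}$.

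It follows that, for each $j$, we have $\abs{t_n}\le\ell_n^{-2j-2}$ for all large $n$. By Lemma \ref{lem:step}(b),
\[
\sum_n\abs{\Phi_n(t_nV_n)}_j<\infty\qquad\text{for every }j .
\]
The maps $\phi_n=B_n\Phi_n(\xi_n)$ satisfy $\phi_nf_n=g_n\phi_n$. By \eqref{eq:rec},
\[
\phi_{n+1}=\phi_n\circ\Phi_n(t_nV_n)\circ\bigl(\Phi_n(\xi_{n+1})^{-1}\Phi_{n+1}(\xi_{n+1})\bigr).
\]
Since $\abs{t_n-o_n}\le1$, we have $\xi_{n+1}\in E_n$, so \eqref{eq:E} applies to the last factor. Hence $\phi_n$ converges in $\tH^\infty$ to a map $\phi$, and $\phi f=g\phi$.
\end{proof}

\begin{proof}[Proof of (R2)]
Let $\phi\in\tH^\infty$ satisfy $\phi f=g\phi$. For large $n$, let $j_n$ be the largest $j\le n$ with $\abs\phi_{j+1}\le n$. Then $j_n\to\infty$. In what follows $n$ is large, and in particular $j_n\ge4$.

\smallskip
\emph{From the conjugacy to lattice points.} By (C2) there is $\kappa_n\in K_n$ with $d_{j_n}(B_n^{-1}\phi,\Phi_n(\kappa_n))<\eta_n$. By (C3), $\abs{\Phi_n(\kappa_n)}_{j_n}\le L_{n-1}$. Lemma \ref{lem:step}(c) therefore gives
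\[
\kappa_n=\xi_n+s_nV_n,\qquad\xi_n\in\Lambda_n,\qquad\abs{s_n}\le\ell_n^{1-j_n},\qquad d_0(\Phi_n(\kappa_n),\Phi_{n-1}(\xi_n))<\eta_{n-1}.
\]
Used at $n+1$, this shows that $\norm{B_{n+1}^{-1}\phi-\Phi_n(\xi_{n+1})}_0\le2\eta_n$. Since $B_n^{-1}\phi=\Phi_n(o_nV_n)B_{n+1}^{-1}\phi$, condition (C1) applies to $\xi_{n+1}+o_nV_n$ and $\kappa_n$. We conclude that \eqref{eq:rec} holds with
\begin{equation}\label{eq:t}
\abs{t_n}\le\ell_n^{1-j_n}+\ell_n^{-n}\le\ell_n^{2-j_n}.
\end{equation}

\emph{From lattice points to a branch.} The group $\bigoplus_{w\in W_n\cup W_{n+1}}G_w$ is cyclic of squarefree order, so each of its subgroups is a sum of some of the $G_w$. By (L2), its intersection with $C_n$ involves only $w_n$ and the children of $w_n$. Hence $\xi_n$ and $\xi_{n+1}$ have the same components at all other nodes. So every node $w$ whose parent comes late enough in the enumeration has a well-defined component $x_w\in G_w$, and $x_w=0$ unless $w$ is present. With $x_w=0$ for roots, \eqref{eq:rec} becomes
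\begin{equation}\label{eq:token}
t_n\equiv x_{w_n0}+x_{w_n1}+(o_n-x_{w_n})\pmod 1 .
\end{equation}

Call $w$ \emph{marked} if it is a root or if $x_w\ne0$. Suppose that $w_n$ is marked. Then $o_n-x_{w_n}$ has prime order at most $\ell_n$. The nonzero terms on the right of \eqref{eq:token} have distinct prime orders, so their sum is nonzero and its order is the product of these primes.

If $w_n$ had no marked child, we would get $\abs{t_n}\ge1/\ell_n$, contrary to \eqref{eq:t}. So it has one. Let $w'$ be the marked child of largest weight. By (L1),
\[
\abs{t_n}\ge\ell_n^{-1}\bigl(2\ell_n^{\omega(w')}\bigr)^{-2}\ge\ell_n^{-2\omega(w')-3}.
\]
Comparison with \eqref{eq:t} gives $2\omega(w')\ge j_n-5$.

Start at a root that occurs sufficiently late in the enumeration, and pass repeatedly to the marked child of largest weight. This produces an infinite path of present nodes whose weights tend to infinity. The corresponding branch of $\T$ has infinitely many $1$'s.
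\end{proof}

\section{Generic rotation numbers}\label{sec:generic}

\begin{lemma}\label{lem:generic}
There is a dense $G_\delta$ set of Liouville numbers $\alpha$ with the following property. If $f\in\H^\infty_\alpha$, $r\ge1$, and $\psi\in\tH^{r+1}$ commutes with $f$, then $\psi$ lies in the $C^r$-closure of the group $\langle R_1,f\rangle$.
\end{lemma}

\begin{proof}
For positive integers $r$ and $L$, let $\mathcal A(r,L)$ be the set of real numbers $\alpha$ for which the following holds: whenever $f$ has translation number $\alpha$, $\psi$ commutes with $f$, and $\abs f_{r+3},\abs\psi_{r+1}\le L$, some element of $\langle R_1,f\rangle$ is at $d_r$-distance less than $1/L$ from $\psi$.

We claim that every irrational $\beta$ with bounded partial quotients is an interior point of $\mathcal A(r,L)$. Otherwise there are counterexamples $(f_i,\psi_i)$ whose translation numbers tend to $\beta$. Along a subsequence, $f_i\to f$ in $\tH^{r+2}$ and $\psi_i\to\psi$ in $\tH^r$. The limits commute, and $d_r(\psi,\gamma)\ge1/L$ for all $\gamma\in\langle R_1,f\rangle$. By Theorem \ref{thm:Y}(3), $f=hR_\beta h^{-1}$ with $h\in\tH^r$. Then $\psi=hR_th^{-1}$ for some $t$. Approximating $t$ by elements of $\Z+\beta\Z$ gives a contradiction.

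So each $\mathcal A(r,L)$ has dense interior. The intersection of these interiors with the dense $G_\delta$ set of Liouville numbers has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:C}]
Let $\alpha$ be as in Lemma \ref{lem:generic} and let $f,g\in\H^\infty_\alpha$. Suppose that for each $r\ge2$ there is $\phi_r\in\tH^r$ with $\phi_rf=g\phi_r$. We use a Mittag-Leffler argument. The map $\phi_{r+1}^{-1}\phi_r\in\tH^r$ commutes with $f$, so it is a $C^{r-1}$-limit of elements of $\langle R_1,f\rangle$. Composing $\phi_{r+1}$ on the right with such an element, we can arrange inductively that $d_{r-1}(\phi_{r+1},\phi_r)<2^{-r}$. Then $\phi_r$ converges in every $C^j$ to a $C^\infty$ conjugacy. This proves the first assertion.

Let $\mathcal K_{r,L}$ be the closure of $\{\phi:\abs\phi_{r+1}\le L\}$ in $\tH^r$. It is compact, so the set $F_{r,L}$ of pairs $(f,g)$ conjugate by an element of $\mathcal K_{r,L}$ is closed. For any $\alpha$, the pairs that are $C^r$-conjugate for every finite $r$ form the $F_{\sigma\delta}$ set $\bigcap_r\bigcup_LF_{r,L}$. This proves the second assertion.
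\end{proof}

\end{document}
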